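\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\M{{\mathcal M}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\bL{{\mathbb L}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\title[Fixed loci in quiver varieties]{Fixed loci in quiver varieties and their classes in the Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Buryak computed the classes in the Grothendieck ring of the torus fixed components of the moduli space of framed sheaves on the plane. We consider a Nakajima quiver variety with an arbitrary quiver, an arbitrary generic stability and an arbitrary reductive group of linear symmetries. We prove that every fixed component is rational, and that its product with a large projective space can be cut and reassembled into affine spaces. Its class is a polynomial in $\bL$ in the Grothendieck ring itself, without any localization. As a consequence, all projective fixed components have generically semisimple quantum cohomology.
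\end{abstract}

\maketitle

\section{Introduction}

Let $\M_{r,n}$ be the moduli space of framed torsion free sheaves on $\P^2$ with rank $r$ and $c_2=n$. Buryak \cite{Bu} proved that the components of its $(\C^*)^2$-fixed locus are indexed by plane partitions, and that the class of each component in the Grothendieck ring $K_0(\nu_\C)$ of varieties is a polynomial in $\bL=[\A^1]$. As $r\to\infty$, these polynomials tend to a specialization of the weights in Vuleti\'c's generalization of MacMahon's formula \cite{Vu}. His proof uses an explicit tower of fibrations.

The space $\M_{r,n}$ is the Nakajima quiver variety of the quiver with one loop. For other quivers the fixed components form a much larger class. It contains the graded and cyclic quiver varieties, which govern the representations of quantum loop algebras \cite{Na2}, and the moduli spaces of quiver representations with generic stability. No such tower is available for them.

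Nakajima proved that graded quiver varieties have algebraic homology \cite[Section 7]{Na2}. Motivic classes were computed by Wyss \cite{Wy} for quiver varieties and by Mozgovoy \cite{Mo} for their torus fixed loci; see also \cite{NR}. These computations divide by the classes of general linear groups. Since $\bL$ is a zero divisor \cite{Bo}, they do not determine the class in $K_0(\nu_\C)$, and they carry no birational information. Rationality was proved by Schofield \cite{Sc} for moduli spaces of quiver representations. For graded quiver varieties with the standard stability it can be deduced from the Hecke correspondences of \cite{Na1,Na2}.

In this paper we prove the rationality and the polynomiality of the class for all fixed components of all smooth quiver varieties with generic stability.

\subsection{Quiver varieties}\label{subsection:quiver varieties}

Let $Q$ be a finite quiver with vertex set $I$. Loops are allowed. Put $S=\C^I$, and let $E$ be the $S$-bimodule spanned by the arrows $a$ of $Q$ and the opposite arrows $\bar a$. The preprojective algebra is
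$$
\Pi=T_S(E)/(\omega),\qquad \omega=\sum_a(a\otimes\bar a-\bar a\otimes a).
$$
Let $d\in\Z_{\ge0}^I$ be indivisible. Let $\vartheta\in\Q^I$ satisfy $\vartheta\cdot d=0$ and $\vartheta\cdot e\ne0$ for $0<e<d$. We denote by $\M$ the moduli space of $\vartheta$-stable $\Pi$-modules of dimension vector $d$. It is smooth.

The framed quiver varieties $\M(v,w)$ are of this form: one adds a vertex of dimension one and joins it to each vertex $i$ by $w_i$ arrows \cite{CB2}.

Let $G_Q$ be the group of automorphisms of the bimodule $E$ that preserve the line $\C\omega$. It acts on $\M$. It contains the central subgroup $\C^*$ of scalars, the usual tori that rescale the arrows, and the groups $GL_{w_i}$ that change a framing. For $\M_{r,n}$ one recovers the action of $GL_2\times GL_r$.

\subsection{Piecewise isomorphisms}

Varieties $X$ and $Y$ are \emph{piecewise isomorphic} if they have finite partitions into locally closed subvarieties $X_\alpha$ and $Y_\alpha$ with $X_\alpha\cong Y_\alpha$. We then write $X\simeq Y$. This implies $[X]=[Y]$ in $K_0(\nu_\C)$. The converse is false \cite{Bo}.

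\subsection{Fixed loci}

Let $H\subset G_Q$ be a closed reductive subgroup. It may be disconnected, finite or trivial. Let $F$ be a connected component of $\M^H$.

\begin{theorem}\label{theorem:rationality}
The variety $F$ is rational.
\end{theorem}

\begin{theorem}\label{theorem:class}
The class $[F]\in K_0(\nu_\C)$ is a polynomial in $\bL$ with nonnegative coefficients. For all sufficiently large $s$, each of the varieties $F\times\P^s$ and $F\times\A^s$ is piecewise isomorphic to a disjoint union of affine spaces.
\end{theorem}

For projective $F$ it follows that
$$
[F]=\sum_i b_{2i}(F)\,\bL^i\quad\text{in }K_0(\nu_\C).
$$

Both theorems would follow from a cell decomposition of $F$. Its existence is a conjecture of Reineke \cite{Re} already for moduli spaces of quiver representations. We do not prove this conjecture, and we do not prove that one can take $s=0$ in Theorem \ref{theorem:class}.

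\subsection{Applications}

The additional factor in Theorem \ref{theorem:class} is not needed for quiver varieties with a large framing.

\begin{corollary}\label{corollary:framing}
For every quiver $Q$ and every $v$ there is a number $N_0$ with the following property. If the quiver variety $\M(v,w)$ with the standard stability has dimension at least $N_0$, then it is piecewise isomorphic to a disjoint union of affine spaces.
\end{corollary}

The next statement uses that Theorem \ref{theorem:class} holds without inverting $\bL-1$.

\begin{corollary}\label{corollary:quantum}
If $F$ is projective, then its big quantum cohomology is generically semisimple.
\end{corollary}

\subsection{Organization of the paper}

In Section \ref{section:modules} we describe the fixed components as moduli spaces of equivariant modules. We find a convex set of stability conditions for which all obstructions vanish, and which contains both the given chamber and a chamber with empty moduli space. Both theorems are proved by moving from the first chamber to the second. Section \ref{section:rationality} contains the proof of Theorem \ref{theorem:rationality}, and Section \ref{section:class} contains the proof of Theorem \ref{theorem:class}. The corollaries are proved in Section \ref{section:corollaries}.

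\section{Equivariant modules}\label{section:modules}

\subsection{Reduction to projective components}\label{subsection:reduction}

The variety $F$ is smooth and is preserved by the scalars $\C^*\subset G_Q$. The variety $\M$ is projective over an affine variety, which $\C^*$ contracts to a point. Hence every point of $F$ has a limit as $t\to0$, and by \cite{BB}
\begin{equation}\label{eq:BB}
F\simeq\coprod_\alpha F_\alpha\times\A^{r_\alpha},
\end{equation}
where the $F_\alpha$ are components of the fixed locus of $H\cdot\C^*$. From now until Section \ref{subsection:end} we assume that $H$ contains the scalars.

\subsection{Quiver description}

By a \emph{module} we mean a finite dimensional $H$-equivariant $\Pi$-module. The simple $H$-equivariant $S$-modules $S_x$ are indexed by pairs $x=(i,\rho)$, where $i\in I$ and $\rho$ is an irreducible representation of $H$. Let $\deg x$ be the weight of the scalars on $\rho$.

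A module decomposes as $V=\bigoplus_xV_x\otimes S_x$, and the action of $E$ raises the degree by one. So modules are representations of a quiver with relations that has no oriented cycles. The \emph{class} of $V$ is $v=(\dim V_x)$, and we put $|v|=\sum_xv_x$. We fix a finite set $X$ of indices $x$ and only consider moduli spaces of modules supported on $X$.

Put $\tau V=\C\omega\otimes V$, and define $\tau x$ by $S_{\tau x}=\tau S_x$. Then $\deg\tau x=\deg x+2$. For modules $V$ and $W$ we have the standard complex
\begin{equation}\label{eq:complex}
\Hom_{S,H}(V,W)\to\Hom_{S,H}(E\otimes_SV,W)\to\Hom_{S,H}(\tau V,W).
\end{equation}
Its cohomology groups are
$$
\Hom(V,W),\qquad\Ext^1(V,W),\qquad\Hom(W,\tau V)^*.
$$
This follows from the proof of \cite[Lemma 1]{CB1} by taking $H$-invariants. We denote the Euler characteristic of \eqref{eq:complex} by $\<v,w\>$. It is a bilinear form in the classes.

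For $V=W$, the second map in \eqref{eq:complex} is the differential of the relations. So the scheme $R(v)$ of modules of class $v$ is smooth at $V$ if $\Hom(V,\tau V)=0$.

\subsection{Decreasing stability conditions}

Let $\theta\in\Q^X$, and put $\theta(V)=\theta\cdot v$. A module $V$ is $\theta$-semistable if $\theta(V)=0$ and $\theta(U)\le0$ for all submodules $U$. It is stable if moreover the inequality is strict for $U\ne0,V$. We denote by $M_\theta(v)$ the moduli space of semistable modules of class $v$. It is projective \cite{Ki}.

We say that $\theta$ is \emph{decreasing} if
$$
\theta_{\tau x}<\theta_x\quad\text{whenever }x,\tau x\in X.
$$

\begin{lemma}\label{lemma:vanishing}
Let $\delta\ge0$, and suppose that $\theta_{\tau x}<\theta_x-\delta$ whenever $x,\tau x\in X$. Suppose that $\theta\le0$ on all submodules of $V$, and that $\theta\ge-\delta$ on all quotients of $W$. Then $\Hom(W,\tau V)=0$.
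\end{lemma}
\begin{proof}
The image of a nonzero map is $\tau U$ with $0\ne U\subset V$. Both $U$ and $\tau U$ are supported on $X$. Hence $-\delta\le\theta(\tau U)<\theta(U)-\delta\le-\delta$, which is impossible.
\end{proof}

In particular, for decreasing $\theta$ the semistable locus in $R(v)$ is smooth, and the stack of semistable modules has pure dimension $-\<v,v\>$.

\begin{lemma}\label{lemma:empty}
Suppose that the support of $v$ contains degrees of both parities, and let $x$ be an index of maximal degree in it. Then $S_x$ is a submodule of every module of class $v$. Moreover, there is $\eta\in\Q^X$ such that
$$
\eta\cdot v=0,\qquad\eta_x>0,\qquad\eta_{\tau y}=\eta_y\text{ whenever }y,\tau y\in X.
$$
\end{lemma}
\begin{proof}
The first statement holds because $E$ raises the degree. Put $\eta_y=(-1)^{\deg y-\deg x}-c$, where $c$ is determined by $\eta\cdot v=0$. Since both parities occur, $|c|<1$.
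\end{proof}

If only one parity occurs, then $E$ acts by zero on all modules of class~$v$.

\subsection{Components of $\M^H$}

\begin{proposition}\label{proposition:components}
We have $F\cong M_\theta(v)$, where $v$ is indivisible, $\theta$ is decreasing, and $\theta\cdot e\ne0$ for $0<e<v$.
\end{proposition}
\begin{proof}
Choose integers $n_i$ with $\sum n_id_i=1$. Normalize the universal family on $\M$ by the condition that $\bigotimes_i(\det V_i)^{n_i}$ is trivial. Then the family is $H$-equivariant. Its fibers over $F$ are modules of a constant class $v$, which is indivisible because $d$ is.

Let $X$ be the support of $v$. For $x=(i,\rho)$ put
$$
\theta_x=\vartheta_i\dim\rho-\varepsilon(\deg x-c),
$$
where $\varepsilon>0$ is small and $c$ is determined by $\theta\cdot v=0$. This $\theta$ has the required properties.

The Harder--Narasimhan filtration of an equivariant module is $H$-invariant. Hence a module of class $v$ is $\theta$-stable exactly when the underlying $\Pi$-module is $\vartheta$-stable. Two equivariant structures on a stable $\Pi$-module differ by a character of $H$, and the normalization forces this character to be trivial. Thus $M_\theta(v)$ maps bijectively onto a union of components of $\M^H$ that contains $F$. Both varieties are smooth and projective, so this map is an isomorphism.

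It remains to show that $M_\theta(v)$ is connected. We use Mukai's argument, as in \cite[Theorem 4.1]{KLS}. Let $D=1-\<v,v\>$ be the dimension. Fix a point $W$ and let $V$ vary. Then \eqref{eq:complex} is a complex of vector bundles $C^0\to C^1\to C^2$. The second map is surjective by Lemma \ref{lemma:vanishing}. The first map is injective on all fibers except the one at $V=W$.

By the Thom--Porteous formula, $c_D(C^1-C^0-C^2)$ has positive degree on the component containing $W$, and degree zero on all other components. The bundles $C^i$ do not depend on $W$. So there is only one component.
\end{proof}

\section{Proof of Theorem \ref{theorem:rationality}}\label{section:rationality}

We say that an irreducible stack of modules has \emph{matrix type of size $h$} if, for some $g\ge0$, a dense open substack of it is isomorphic to an open substack of $[\Mat_h^g/GL_h]$. The isomorphism is required to be the identity on the scalar automorphisms $\C^*$.

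We use the following theorem of Schofield \cite[Theorem 6.3]{Sc}. \emph{If a general representation of a quiver with dimension vector $(h_j)$ has only scalar automorphisms, then the stack of representations has matrix type of size $\gcd(h_j)$.} Loops cause no difficulty here. Without changing the birational type, a vertex with $g$ loops can be replaced by two vertices of the same dimension joined by $g+1$ arrows.

By \eqref{eq:BB} and Proposition \ref{proposition:components}, Theorem \ref{theorem:rationality} follows from the next statement, since for indivisible $v$ the size is $1$.

\begin{proposition}
Let $\theta$ be decreasing. Every component $\mathfrak Z$ of the stack of $\theta$-stable modules of class $v$ has matrix type of a size that divides $v$.
\end{proposition}
\begin{proof}
The proof is by induction on $|v|$, for all $\theta$ at once. If only one parity occurs in $v$, then a stable module is simple and $\mathfrak Z=B\C^*$. Otherwise take $\eta$ from Lemma \ref{lemma:empty}.

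Let $R'$ be the irreducible component of $R(v)$ that corresponds to $\mathfrak Z$. All the conditions $\theta+t\eta$ are decreasing, and for large $t$ there are no semistable modules. Let $t_0$ be the largest $t$ for which a general module in $R'$ is semistable, and put $\theta'=\theta+t_0\eta$. Having a submodule of a given class is a closed condition. Hence no module in $R'$ is $\theta'$-stable.

\emph{Step 1. The stable factors.} Choose a $\theta'$-polystable module $V_0=\bigoplus s_i^{\oplus m_i}$ in $R'$ with $\dim\Aut V_0$ minimal. The $\theta'$-semistable locus is smooth. So, by Luna's slice theorem \cite{Lu}, every closed orbit of $\Aut V_0=\prod GL_{m_i}$ in $\Ext^1(V_0,V_0)$ is a fixed point. Therefore the $\Ext$-quiver of the $s_i$ has no oriented cycle through two or more vertices, and no loop at a vertex with $m_i\ge2$.

For $i\ne j$ we have $\dim\Ext^1(s_i,s_j)=-\<s_i,s_j\>$, by Lemma \ref{lemma:vanishing}. Collect into one block the summands that lie in the same component of the stack of $\theta'$-stable modules. If a block contains nonisomorphic summands $s$ and $s'$, then the absence of $2$-cycles gives $\<s,s\>=\<s,s'\>=0$. So each block is one of the following:
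\begin{enumerate}
\item a sum of $h$ copies of a rigid stable module;
\item a sum of $h$ distinct members of a one-dimensional family of stable modules;
\item a single stable module.
\end{enumerate}
Let $\mathfrak B_j$ be the irreducible stack of modules of the same form as the $j$-th block, and let $v_j$ be their class.

Each $\mathfrak B_j$ has matrix type, with some numbers $g_j$ and $h_j$, and $h_j$ divides $v_j$. In case (1) the stack is $BGL_h$. In case (2) the induction hypothesis shows that the family is birational to $\A^1\times B\C^*$, so $\mathfrak B_j$ is birational to $[\Mat_h/GL_h]$. Case (3) is the induction hypothesis itself.

\emph{Step 2. Filtered modules.} By Step 1 we can number the blocks $1,\dots,p$ so that $\<v_i,v_j\>=0$ for $i<j$. Let $\mathfrak F$ be the stack of filtered modules $0=U_0\subset\dots\subset U_p$ with $V^j=U_j/U_{j-1}\in\mathfrak B_j$. Different blocks have no common stable factors. So $\mathfrak F$ is a tower of vector bundles over $\prod\mathfrak B_j$, with fibers $\Ext^1(V^j,U_{j-1})$. It is irreducible, of dimension
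$$
-\sum_j\<v_j,v_j\>-\sum_{i<j}\<v_j,v_i\>=-\<v,v\>.
$$
A module has at most one such filtration. Hence the map from $\mathfrak F$ to the smooth stack of $\theta'$-semistable modules is injective on points and bijective on automorphism groups. Its image contains $V_0$. By the equality of dimensions, $\mathfrak F$ is birational to $\mathfrak Z$.

\emph{Step 3. Comparison with a quiver.} Let $\mathfrak G$ be the residual gerbe at the generic point of $\prod\mathfrak B_j$. Its stabilizer is reductive. So extensions of vector bundles split on every stack affine over $\mathfrak G$. It follows that over $\mathfrak G$ the tower $\mathfrak F$ is the vector bundle $\bigoplus_{i<j}\Ext^1(V^j,V^i)$.

Let $Q'$ be the quiver with vertices $1,\dots,p$, with $g_j$ loops at $j$, and with $-\<v_j,v_i\>/(h_ih_j)$ arrows from $j$ to $i$ for $i<j$. Its stack of representations of dimension $(h_j)$ also restricts to a vector bundle over $\mathfrak G$. In all three cases of Step 1, the geometric fibers of these two bundles are the same representation of the stabilizer.

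Two vector bundles on a gerbe over an infinite field are isomorphic if they become isomorphic over the algebraic closure, because the isomorphisms form an open subset of the vector space of homomorphisms. Thus $\mathfrak Z$ is birational to the stack of representations of $Q'$, compatibly with the scalars. In particular, a general representation has only scalar automorphisms. By Schofield's theorem, $\mathfrak Z$ has matrix type of size $\gcd(h_j)$. This number divides $v=\sum v_j$.
\end{proof}

\section{Proof of Theorem \ref{theorem:class}}\label{section:class}

\subsection{Levels}

We use three standard facts, all proved by Noetherian induction.
\begin{itemize}
\item In characteristic zero, a bijection on geometric points with a constructible graph is a piecewise isomorphism.
\item Two varieties over a base are piecewise isomorphic if their fibers over every scheme point are piecewise isomorphic over its residue field.
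\item A variety with a free action of a product of general linear groups can be partitioned into trivial principal bundles. So the set of orbits is a variety, defined up to piecewise isomorphism.
\end{itemize}

We say that a variety $Y$ has \emph{level} $N$ if $Y\sqcup C\simeq C'$, where $C$ and $C'$ are finite disjoint unions of affine spaces of dimension at most $N$. We say that $Y$ has \emph{stable level} $m$ if, for some $s\ge0$, all the varieties $Y\times\A^i$ with $0\le i\le s$ have level $m+s$. This then holds for all larger $s$. A level or a stable level can always be increased, and the empty set has every level.

\begin{lemma}\label{lemma:levels}
\begin{enumerate}
\item If two of $Y$, $Y'$ and $Y\sqcup Y'$ have stable level $m$, then so does the third.
\item If $Y$ and $Y'$ have stable levels $m$ and $m'$, then $Y\times Y'$ has stable level $m+m'$.
\item If both $Y$ and $Y\times\A^c$ have stable level $m+c$, then $Y$ has stable level $m$.
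\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to prove (1) and (2) for levels. The case of a union is clear. If $Y\sqcup Y'\sqcup C\simeq C'$ and $Y'\sqcup D\simeq D'$, then $Y\sqcup C\sqcup D'\simeq C'\sqcup D$. This proves (1). For (2), apply (1) to $(Y\times Y')\sqcup(Y\times D)\simeq Y\times D'$.

In (3), for large $s$ the variety $Y\times\A^i$ has level $m+c+s$ when $0\le i\le s$, and also when $c\le i\le c+s$. These two ranges cover all $i$ from $0$ to $c+s$.
\end{proof}

\begin{lemma}\label{lemma:cancellation}
Let $Y$ be a rational variety of dimension $N$ and of level $N$. Suppose that the polynomial $[Y]\in\Z[\bL]$ has nonnegative coefficients. Then $Y$ is piecewise isomorphic to a disjoint union of affine spaces.
\end{lemma}
\begin{proof}
We have $Y\sqcup C\simeq C'$. By the assumption on the coefficients, $C'=C''\sqcup C$. It is enough to show that, for a closed subset $A\subset C$, a piecewise isomorphism $\phi\colon Y\sqcup A\to C''\sqcup A$ implies $Y\simeq C''$. We use Noetherian induction on $A$.

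Let $a$ be a generic point of $A$. We may assume that $\phi^{-1}(a)\ne a$. Indeed, $Y$ contains an open subset of $\A^N$, and so it contains a translate of a small neighborhood of $a$ in $A$. If necessary, we precompose $\phi$ with the involution that exchanges this neighborhood with its translate.

Now take a small open neighborhood $U$ of $a$ in $A$, such that $\phi^{-1}(U)$ is disjoint from $U$ and maps isomorphically onto it. Precompose $\phi$ with the involution that exchanges these two sets. The new map is the identity on $U$, so we can replace $A$ by $A\setminus U$.
\end{proof}

\subsection{Pairs}

For $f\in\Z_{\ge0}^X$ put $\Phi_f(V)=\bigoplus_xV_x^{\oplus f_x}$. A \emph{pair} is $A=(V,\varphi)$ with $\varphi\in\Phi_f(V)$. We regard pairs and modules as representations of the quiver with one more vertex $\infty$, of dimension $1$ and $0$ respectively. There are $f_x$ arrows from $\infty$ to $x$, and no new relations.

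For a module $N$ we have $\Ext^1(N,A)=\Ext^1(N,V)$. The groups $\Hom(A,N)$ and $\Ext^1(A,N)$ are computed by the complex \eqref{eq:complex} for $V$ and $N$, with $\Phi_f(N)$ added to the middle term. The last cohomology group of this complex is still $\Hom(N,\tau V)^*$.

Let $\zeta\in\Q^X$. A pair of class $v$ is $\zeta$-stable if
\begin{itemize}
\item $\zeta(U)<0$ for all submodules $0\ne U\subset V$, and
\item $\zeta(V/U)>0$ for all submodules $U\subsetneq V$ with $\varphi\in\Phi_f(U)$.
\end{itemize}
This is the usual stability with $\zeta_\infty=-\zeta\cdot v$. Let $M^f_\zeta(v)$ be the fine moduli space of stable pairs. We say that $\zeta$ is \emph{generic} if $\zeta\cdot e\ne0$ for $0<e\le v$. We say that it is \emph{admissible} for $v$ if
$$
\zeta\cdot v<0,\qquad\zeta_{\tau x}<\zeta_x+\zeta\cdot v\quad\text{whenever }x,\tau x\in X.
$$
The admissible $\zeta$ form an open convex set. Put $\nu(v)=f\cdot v-\<v,v\>$.

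\begin{proposition}\label{proposition:pairs}
If $\zeta$ is generic and admissible, then $M^f_\zeta(v)$ has stable level $\nu(v)$.
\end{proposition}

We prove this in Section \ref{subsection:wall crossing}, by induction on $|v|$ and for all $Q$, $H$ and $f$ at once. In particular, the induction hypothesis applies to dual modules. These are equivariant modules over $\Pi^{op}$, which is again a preprojective algebra. The dual of a decreasing stability condition is decreasing, and $\<v^*,w^*\>=\<w,v\>$.

\subsection{Generating extensions}

Let $\theta$ be decreasing, and let $\ell$ be an indivisible class with $\theta\cdot\ell=0$. Let $\cA$ be the abelian category of $\theta$-semistable modules whose stable factors have classes proportional to $\ell$. Put $c=\<\ell,\ell\>$. Whenever we consider moduli of objects of class $k\ell$, we assume that the only classes $0<e\le k\ell$ with $\theta\cdot e=0$ are the multiples of $\ell$.

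We say that a pair $A=(V,\varphi)$ is \emph{transversal} to $\cA$ if
$$
\Hom(A,N)=\Hom(N,\tau V)=0\quad\text{for all }N\in\cA.
$$
Then $\Phi=\Ext^1(A,-)$ is an exact functor on $\cA$. Its value on an object of class $k\ell$ has dimension $ak$, where $a=f\cdot\ell-\<v,\ell\>$. We call $a$ the \emph{rank} of $\Phi$. For $V=0$ we get the functor $\Phi_f$.

An element $\xi\in\Phi(N)$ \emph{generates} $N$ if it does not lie in $\Phi(N')$ for any proper subobject $N'\subset N$ in $\cA$. Equivalently, no nonzero morphism in $\cA$ with source $N$ kills $\xi$. In particular, $(N,\xi)$ has no automorphisms.

Let $\Phi=(\Phi_b)_{b\in B}$ be given by a family of transversal pairs of a fixed class over a variety $B$, or by a direct sum of two such families of functors. We denote by $Z_B(\Phi,k)$ the set of isomorphism classes of triples $(b,N,\xi)$, where $N\in\cA$ has class $k\ell$ and $\xi\in\Phi_b(N)$ generates $N$. It is the set of orbits of a free action on an open subset of a vector bundle over $B\times R(k\ell)^{ss}$. So it is a variety up to piecewise isomorphism.

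When $B$ is a point and $\Phi=\Phi_f$, we write $Z^f(k)$. As for the smooth models of \cite{ER}, the definitions give
\begin{equation}\label{eq:smooth model}
Z^f(k)=M^f_\zeta(k\ell),\qquad\zeta_x=\theta_x-\varepsilon,\quad0<\varepsilon\ll1.
\end{equation}
For $k\ge1$ this $\zeta$ is generic and admissible.

The next two lemmas are analogues of known properties of Quot schemes of locally free sheaves; compare \cite{Ri}.

\begin{lemma}\label{lemma:rank}
If $\Phi$ and $\Phi'$ have the same rank, then $Z_B(\Phi,k)\simeq Z_B(\Phi',k)$.
\end{lemma}
\begin{proof}
Both varieties map to $B\times M_\theta(k\ell)$. We compare their fibers over a point with residue field $K$. This point determines a polystable module over $\overline K$, with a Galois invariant set of stable summands $s_1,\dots,s_m$.

Let $\cB$ be the category of modules $N$ over $K$ such that $N_{\overline K}$ has a filtration with at most $k$ steps whose quotients are direct sums of copies of the $s_i$. This is a $K$-linear abelian length category. It has finitely many simple objects, finite dimensional $\Hom$ and $\Ext^1$, and bounded Loewy length. By \cite[8.2]{Ga}, it is the category of finite dimensional modules over a finite dimensional algebra.

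An exact functor from $\cB$ to finite dimensional vector spaces is therefore represented by a projective object. This object is determined by the dimensions of the values of the functor on the simple objects. Hence $\Phi$ and $\Phi'$ are represented by the same $P\in\cB$. Let $u\in\Phi(P)$ and $u'\in\Phi'(P)$ be the universal elements.

A module $N$ that occurs in our fibers over $\overline K$ is defined over a finite extension of $K$, and its restriction of scalars to $K$ lies in $\cB$. So the maps
$$
\Phi(N)\longleftarrow\Hom(P_{\overline K},N)\longrightarrow\Phi'(N)
$$
given by $u$ and $u'$ are bijective. They are natural in $N$, so they match the generating elements. The correspondence $(N,gu)\leftrightarrow(N,gu')$, where $g\in\Hom(P_{\overline K},N)$, is a bijection between the two fibers. Its graph is constructible and defined over $K$.
\end{proof}

\begin{lemma}\label{lemma:sum}
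Let $\Phi$ and $\Psi$ be given by families of transversal pairs, and let $b$ be the rank of $\Psi$. Then
$$
Z_B(\Phi\oplus\Psi,k)\simeq\coprod_{i+j=k}Z_B(\Phi,i)\times_BZ_B(\Psi,j)\times\A^{bi-cij}.
$$
Here the terms with an empty fiber product are omitted, and $bi-cij\ge0$ in all other terms.
\end{lemma}
\begin{proof}
Fix a point of $B$ and write $\Psi=\Ext^1(A,-)$. Suppose that $(\xi,\psi)$ generates $N$. Let $N'$ be the smallest subobject with $\xi\in\Phi(N')$. Then $\xi$ generates $N'$, and the image $\psi''$ of $\psi$ generates $N''=N/N'$. Let $i\ell$ and $j\ell$ be the classes of $N'$ and $N''$.

The element $\psi''$ defines an extension $A''$ of $A$ by $N''$. The extension of $A$ by $N$ defined by $\psi$ is an extension of $A''$ by $N'$. Conversely, every extension of $A''$ by $N'$ gives a generating triple $(N,\xi,\psi)$. Since $(N',\xi)$ and $(N'',\psi'')$ have no automorphisms, the triples that lead to them are parametrized by $\Ext^1(A'',N')$.

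We have $\Hom(A'',N')=0$, because $A$ is transversal and $\psi''$ generates. The last cohomology group of the complex for $A''$ and $N'$ vanishes by transversality and Lemma \ref{lemma:vanishing}. Hence the spaces $\Ext^1(A'',N')$ have dimension $bi-cij$. They form a vector bundle on each piece of the fiber product.
\end{proof}

\begin{lemma}\label{lemma:generating}
Suppose that Proposition \ref{proposition:pairs} holds for all classes of size at most $|k\ell|$. Let $\Phi$ be given by a family of transversal pairs of rank $a$ over a variety $B$ of stable level $m$. Then $Z_B(\Phi,k)$ has stable level $m+ak-ck^2$.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is clear. Since $\ell$ is indivisible, every large integer has the form $f\cdot\ell$ with $f\ge0$. Choose $f'$ and $f''$ with $f'\cdot\ell=b$ and $f''\cdot\ell=a+b$. By Lemma \ref{lemma:rank} and \eqref{eq:smooth model}, the variety
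$$
Z_B(\Phi\oplus\Phi_{f'},k)\simeq B\times Z^{f''}(k)
$$
has stable level $n=m+(a+b)k-ck^2$.

Apply Lemma \ref{lemma:sum} for both orders of the two summands. We get two decompositions of this variety, with the terms
$$
Z_B(\Phi,i)\times Z^{f'}(j)\times\A^{bi-cij}\quad\text{and}\quad Z_B(\Phi,i)\times Z^{f'}(j)\times\A^{aj-cij}
$$
respectively. We have
$$
n=(m+ai-ci^2)+(bj-cj^2)+(bi-cij)+(aj-cij),
$$
and the last two summands are nonnegative if the terms are nonempty. So by induction all terms with $i<k$ have stable level $n$.

By Lemma \ref{lemma:levels}(1), the two terms with $i=k$ also have stable level $n$. These terms are $Z_B(\Phi,k)\times\A^{bk}$ and $Z_B(\Phi,k)$. It remains to apply Lemma \ref{lemma:levels}(3).
\end{proof}

\subsection{Proof of Proposition \ref{proposition:pairs}}\label{subsection:wall crossing}

Suppose first that only one parity occurs in $v$, so that all modules of class $v$ are semisimple. Assume that a stable pair exists. Then $\zeta_x<0$ on the support of $v$, and the moduli space is $\prod_xGr(v_x,f_x)$. The support cannot contain both $x$ and $\tau x$, since that would give $\zeta_{\tau x}<\zeta\cdot v\le\zeta_{\tau x}$. So $\<v,v\>=\sum v_x^2$, and this product of Grassmannians has dimension $\nu(v)$. The statement follows from the Schubert decomposition.

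Now suppose that both parities occur, and take $\eta$ and $x$ from Lemma \ref{lemma:empty}. All the conditions $\zeta+t\eta$ are admissible. For large $t$ they are positive on $S_x$, so the moduli space is empty. The admissible set is open and convex. Hence we can pass from $\zeta$ to a chamber with empty moduli space by crossing one hyperplane $e^\perp$, $0<e\le v$, at a time. It is enough to show that one crossing preserves the statement.

Let $\theta$ be an admissible point that lies on exactly one such hyperplane $\ell^\perp$, with $\ell$ indivisible. Let $\zeta_+$ and $\zeta_-$ be generic points near $\theta$ with $\zeta_+\cdot\ell<0<\zeta_-\cdot\ell$. For a class $u=v-j\ell\ge0$ with $j\ge0$, put
$$
M_\pm(u)=M^f_{\zeta_\pm}(u),\qquad B(u)=M^f_\theta(u).
$$
Since $\theta\cdot u=\theta\cdot v<0$, we have $u\ne0$, and $\zeta_\pm$ are admissible for $u$. We stratify $M_\pm(u)$ as in \cite{NY}.

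Let $A=(V,\varphi)$ be a point of $B(u)$, and let $N\in\cA$. Then $\Hom(A,N)=\Hom(N,V)=0$, because $A$ is $\theta$-stable and is not a module. We have $\theta\le0$ on the submodules of $V$, and therefore $\theta\ge\theta\cdot v$ on its quotients. Lemma \ref{lemma:vanishing}, applied with $\delta=0$ and with $\delta=-\theta\cdot v$, gives
$$
\Hom(N,\tau V)=\Hom(V,\tau N)=0.
$$
Thus $A$ is transversal to $\cA$. Likewise $V^*$, regarded as a pair with zero framing vector, is transversal to the dual category $\cA^*$. We get two families of exact functors,
$$
\Phi_+(N)=\Ext^1(A,N),\qquad\Phi_-(N^*)=\Ext^1(V^*,N^*)=\Ext^1(N,A).
$$
Their ranks are $a_+(u)=f\cdot\ell-\<u,\ell\>$ and $a_-(u)=-\<\ell,u\>$.

Among the stable factors of a $\theta$-semistable pair of class $u$, exactly one is a pair. It is a point $A$ of some $B(u-k\ell)$, and the other factors lie in $\cA$.

A pair is $\zeta_+$-stable if and only if it is $\theta$-semistable and has no nonzero quotient in $\cA$. This means that it is an extension of $A$ by an object $N\in\cA$, and that the class of the extension generates $N$. The subobject $N$ is unique. Dually, a pair is $\zeta_-$-stable if and only if it is an extension of an object $N\in\cA$ by $A$ whose class generates $N^*$. Therefore
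\begin{equation}\label{eq:wall}
M_\pm(u)\simeq B(u)\sqcup\coprod_{k\ge1}Z_{B(u-k\ell)}(\Phi_\pm,k).
\end{equation}
Here $|k\ell|<|v|$, because $u-k\ell\ne0$.

Put $u'=u-k\ell$ with $k\ge1$. Then
$$
\nu(u)=\nu(u')+ka_+(u')+ka_-(u')-ck^2,
$$
and $a_\pm(u')\ge0$ if the $k$-th term of \eqref{eq:wall} is nonempty. So Lemma \ref{lemma:generating} shows that this term has stable level $\nu(u)$, provided that $B(u')$ has stable level $\nu(u')$.

For $u<v$, the variety $M_+(u)$ has stable level $\nu(u)$ by the induction hypothesis. Using \eqref{eq:wall} and a second induction on $|u|$, we see that $B(u)$ has stable level $\nu(u)$ for all $u<v$. Then \eqref{eq:wall} with $u=v$ shows that both varieties $M_\pm(v)\setminus B(v)$ have stable level $\nu(v)$. By Lemma \ref{lemma:levels}(1), $M_+(v)$ has stable level $\nu(v)$ if and only if $M_-(v)$ does. This proves Proposition \ref{proposition:pairs}.

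\subsection{End of the proof}\label{subsection:end}

Let $F=M_\theta(v)$ be as in Proposition \ref{proposition:components}, and put $D=\dim F=1-\<v,v\>$. Take $\ell=v$ and $a=f\cdot v$. Then $Z^f(1)$ is the projectivization of a vector bundle of rank $a$ on $F$. By Proposition \ref{proposition:pairs}, the variety $F\times\P^{a-1}$ has stable level $D+a-1$ for all large $a$.

We have two decompositions
$$
\P^a\simeq\P^{a-1}\sqcup\A^a,\qquad\P^a\simeq(\P^{a-1}\times\A^1)\sqcup\A^0.
$$
They show that both $F\times\A^a$ and $F$ have stable level $D+a$. By Lemma \ref{lemma:levels}(3), $F$ has stable level $D$. In particular, $[F]$ is a polynomial in $\bL$. Since $F$ is smooth and projective, the Hodge--Deligne polynomial shows that the coefficients are the even Betti numbers of $F$.

Now drop the assumption that $H$ contains the scalars. By \eqref{eq:BB},
\begin{equation}\label{eq:final}
\text{every component $F$ of $\M^H$ has stable level $\dim F$,}
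\end{equation}
and its class is a polynomial with nonnegative coefficients. So for large $s$ the varieties $F\times\A^s$ and $F\times\P^s\simeq\coprod_{i\le s}F\times\A^i$ have level $\dim F+s$. They are rational by Theorem \ref{theorem:rationality}. Lemma \ref{lemma:cancellation} completes the proof of Theorem \ref{theorem:class}.

\section{Proofs of the corollaries}\label{section:corollaries}

\subsection{Proof of Corollary \ref{corollary:framing}}

Let $H$ be generated by the scalars and a maximal torus of $\prod GL_{w_i}$. The fixed locus of this maximal torus is a union of products of quiver varieties with one-dimensional framings, whose dimension vectors add up to $v$ (see e.g. \cite{Na2}). So, as $w$ varies, only finitely many varieties occur as components $F_\alpha$ of $\M(v,w)^H$.

Let $N=\dim\M(v,w)$. A general one-parameter subgroup of $H$ close to the scalars gives
$$
\M(v,w)\simeq\coprod_\alpha F_\alpha\times\A^{r_\alpha},\qquad r_\alpha\le N-\dim F_\alpha.
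$$
By \eqref{eq:final}, all the pieces have level $N$ as soon as $N$ is large. The variety $\M(v,w)$ is connected \cite{CB2}, and it is rational by Theorem \ref{theorem:rationality}. So Lemma \ref{lemma:cancellation} applies.

\subsection{Proof of Corollary \ref{corollary:quantum}}

We use quantum cohomology as an additive invariant, following the idea of \cite{KKPY}. For a smooth projective variety $Y$, consider its even big quantum cohomology over the algebraic closure of the fraction field of the ring of parameters. Let $n(Y)$ be the number of maximal ideals of this algebra, and put
$$
\mu(Y)=\dim H^*(Y,\C)-n(Y).
$$
If $\mu(Y)=0$, then the algebra is semisimple. We have $\mu(\P^n)=0$.

Let $Z\subset Y$ be smooth of codimension $r\ge2$. After an extension of scalars and an invertible change of parameters, the quantum cohomology of the blowup of $Y$ along $Z$ is the product of that of $Y$ and $r-1$ copies of that of $Z$ \cite{Ir}. In the same sense, the quantum cohomology of the exceptional divisor $\P(N_{Z/Y})$ is the product of $r$ copies of that of $Z$ \cite{IK}. Hence
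$$
\mu(Bl_ZY)-\mu(\P(N_{Z/Y}))=\mu(Y)-\mu(Z).
$$
By \cite{Bi}, the group $K_0(\nu_\C)$ is generated by the classes of smooth projective varieties, subject to these blowup relations. So $\mu$ extends to an additive map $K_0(\nu_\C)\to\Z$. It vanishes on $\Z[\bL]$, which is spanned by the classes $[\P^n]$. By Theorem \ref{theorem:class}, $\mu(F)=0$.

\end{document}
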